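\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Prm}{{\mathbb P}}
\newcommand{\cont}{{\mathfrak c}}

\begin{document}

\title[Minimal Abelian groups and invariants]{The Abelian groups admitting minimal topologies cannot be described by invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of describing the Abelian groups that admit a minimal group topology goes back to Prodanov's work of the 1970s. We show that it has no solution of the kind known for compact and for pseudocompact topologies. The countable Abelian groups admitting a minimal topology form a complete analytic set, so no Borel criterion recognizes them. For totally minimal topologies the same obstruction occurs in every infinite free rank. For torsion-free groups of size $\kappa>\cont$, the cardinal $\kappa$ decides the problem unless it is a non-exponential Stoyanov cardinal, such as $\beth_\omega$. For each such cardinal, the existence of a minimal topology encodes both the ill-foundedness of trees and the non-stationarity of sets of ordinals. As a consequence, a group of size $\aleph_\omega$ without minimal topologies may acquire one in a generic extension that has the same cardinals, cofinalities, continuum function and countable sequences.
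\end{abstract}

\maketitle

\section{Introduction}

The symbols $\N=\{0,1,\dots\}$, $\Prm$, $\Z$, $\Q$ and $\T$ stand for the natural numbers, the primes, the integers, the rationals and the circle group, and $\cont=2^\omega$. For a prime $p$ we write $\Z(p)$ for the group of order $p$, $\Z(p^\infty)$ for the Pr\"ufer group, $\Z_p$ and $\Q_p$ for the $p$-adic integers and numbers, and $\Z_{(p)}=\Q\cap\Z_p$. The compact Pontryagin dual of $\Q$ is denoted by $\K$. All groups are Abelian, and all group topologies are Hausdorff.

\subsection{Minimal groups and their algebraic structure}

A topological group is \emph{minimal} if it has no strictly coarser group topology \cite{St}. It is \emph{totally minimal} if all its Hausdorff quotients are minimal \cite{DP}. Compact groups have both properties, and the abstract groups that carry a compact topology were described by Hulanicki \cite{Hu} and Harrison \cite{Ha} by means of countably many cardinal invariants. The corresponding problem for minimal groups has been studied since Prodanov's papers \cite{P1,P2}.

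\begin{problem}[{\cite[Problem 4.1]{D}; see also \cite{DGS}}]\label{prob}
Which Abelian groups admit a minimal group topology?
\end{problem}

The answer is known for several classes, among them the free groups \cite{P1,S}, the torsion groups and the divisible groups. Groups of small rank were studied by Prodanov \cite{P2} and Schinkel \cite{Sc}. Accounts of this work can be found in \cite[Chapter 5]{DPS} and \cite{D}.

Strong structure theorems are available under additional compactness-like assumptions. Dikranjan and Uspenskij \cite{DU} proved that a sequentially complete group $G$ with minimal $G^\omega$ is an extension of a compact group by a product of bounded $p$-groups. They also proved that minimality of $G$ itself suffices when there are no measurable cardinals. Related results on locally minimal groups are in \cite{DHP}. The analogue of Problem \ref{prob} for pseudocompact topologies has recently been solved in full, again in terms of cardinal invariants \cite{DDS}.

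Our aim is to prove that Problem \ref{prob} has no solution of this kind. We regard the countably infinite groups as points of the Polish space of group operations on $\N$. A subset of this space is \emph{analytic-hard} if every analytic subset of a Polish space is its preimage under a Borel map. It is \emph{complete analytic} if it is also analytic. An analytic-hard set is not Borel.

\medskip
\noindent{\bf Theorem A.} {\em The countably infinite Abelian groups that admit a minimal group topology form a complete analytic set. Those that admit a totally minimal group topology form an analytic-hard set.}
\medskip

Any Borel condition on countably many invariants that are computed in a Borel way defines a Borel set. So does any sentence of the infinitary logic $L_{\omega_1\omega}$. None of these can therefore answer Problem \ref{prob}, even for countable groups. A criterion that asserts the existence of an infinite auxiliary object is possible (Lemma \ref{upper} gives one), but Theorem A shows that this quantifier cannot be eliminated.

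The hardness in Theorem A comes from the case $\kappa=\omega$ of the next result. A \emph{clique} in a graph is a set of pairwise adjacent vertices.

\medskip
\noindent{\bf Theorem B.} {\em There are a Borel map $\Gamma\mapsto R_\Gamma$ from graphs on $\N$ to countable groups and, for every infinite cardinal $\kappa$, a group $W_\kappa$ of free rank $\kappa$, with $W_\omega$ countable, such that the following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ has an infinite clique;
\item[(b)] $R_\Gamma\oplus W_\kappa$ admits a totally minimal group topology.
\end{itemize}
If $\kappa<\cont$, they are also equivalent to:
\begin{itemize}
\item[(c)] $R_\Gamma\oplus W_\kappa$ admits a minimal group topology.
\end{itemize}}
\medskip

The torsion subgroup of $R_\Gamma$ will not depend on $\Gamma$, so the difficulty is not caused by the Ulm--Kaplansky invariants.

\subsection{The torsion-free case}

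An infinite cardinal $\kappa$ is \emph{exponential} if $\kappa=2^\sigma$ for some $\sigma$. It is a \emph{Stoyanov cardinal} if
\[
\sup_n2^{\sigma_n}\le\kappa\le 2^{\sup_n\sigma_n}
\]
for some sequence of cardinals $(\sigma_n)_{n\in\N}$. Stoyanov \cite{S} proved that the size of an infinite minimal group is such a cardinal, and that every free group of such a size admits a minimal topology (see also \cite{DGS}).

If $\kappa=2^\sigma$, then every torsion-free group of rank $\kappa$ admits a minimal topology, because its divisible hull is isomorphic to $\K^\sigma$. Above $\cont$ this leaves the non-exponential Stoyanov cardinals. They form a proper class containing $\beth_\omega$. Under GCH they are exactly the uncountable cardinals of countable cofinality. For each of them the problem is hard already for direct sums of copies of one countable group.

\medskip
\noindent{\bf Theorem C.} {\em There is a Borel map $T\mapsto R_T$ from trees on $\N$ to countable torsion-free groups with the following property. For every non-exponential Stoyanov cardinal $\kappa>\cont$, the direct sum $R_T^{(\kappa)}$ admits a minimal group topology if and only if $T$ has an infinite branch.}
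\medskip

Together with the preceding remarks, this gives a trichotomy.

\begin{corollary}\label{tri}
Let $\kappa>\cont$.
\begin{itemize}
\item[(a)] If $\kappa$ is exponential, then every torsion-free group of size $\kappa$ admits a minimal topology.
\item[(b)] If $\kappa$ is not a Stoyanov cardinal, then no group of size $\kappa$ admits one.
\item[(c)] In all other cases, the set of countable torsion-free groups $R$ such that $R^{(\kappa)}$ admits a minimal topology is analytic-hard.
\end{itemize}
\end{corollary}

For uncountable groups one might still hope for a non-Borel condition on the usual invariants. The last theorem rules this out too.

\medskip
\noindent{\bf Theorem D.} {\em
\begin{itemize}
\item[(a)] For every non-exponential Stoyanov cardinal $\kappa>\cont$ there are torsion-free groups $G$ and $G^*$ of size $\kappa$ such that $G^*$ admits a minimal topology and $G$ does not, although $G^*$ is a direct summand of $G$, $G$ embeds in $G^*$ as a pure subgroup, and the two groups are $L_{\infty\omega}$-equivalent.
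\item[(b)] Every countable transitive model of {\rm ZFC + GCH} has generic extensions $\mathfrak M\subseteq\mathfrak N$ satisfying {\rm GCH}, with the same cardinals, cofinalities and countable sequences of ordinals, such that some torsion-free group $G\in\mathfrak M$ of size $\aleph_\omega$ admits a minimal topology in $\mathfrak N$ but not in $\mathfrak M$.
\end{itemize}}
\medskip

The two groups in (a) agree on every cardinal invariant that is monotone with respect to pure subgroups. In (b), the group $G$, its countable subgroups, its $p$-adic completions and the class of exponential cardinals are all the same in the two models. So these data do not determine whether $G$ admits a minimal topology. Both parts follow from Proposition \ref{stat}, where the existence of a minimal topology is shown to be equivalent to the non-stationarity of certain sets of ordinals.

Our methods have well-known precedents. Trees were coded into torsion-free groups by divisibility conditions in \cite{DoM}, and anti-classification theorems for rigidity properties of groups were proved in \cite{PaS}. The use of stationary sets is modelled on the work of Eklof and Shelah on almost free groups \cite{EM}. To our knowledge, these methods have not been applied to Problem \ref{prob} before.

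In \S\ref{back} we recall the minimality criteria and draw some elementary consequences. Theorems A and B are proved in \S\ref{AB}, Theorem C in \S\ref{secC} and Theorem D in \S\ref{secD}. Open questions are collected in \S\ref{final}.

\subsection*{Notation and terminology}
For a group $G$, we denote by $t(G)$ its torsion subgroup, by $r(G)$ its free rank and by $G^{(I)}$ the direct sum of copies of $G$ indexed by $I$. We put $G[p]=\{g\in G:pg=0\}$. A \emph{copy of $\Z_p$} in a compact group is a subgroup topologically isomorphic to $\Z_p$. A \emph{club} in a regular uncountable cardinal is a closed unbounded subset, and a set is \emph{stationary} if it meets every club. The trees on $\N$ with an infinite branch form a complete analytic set \cite[Theorem 27.1]{K}. Our other general references are \cite{DPS,F,J}.

\section{Proofs of the main results}

\subsection{Background on minimality}\label{back}

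The following combines the Prodanov--Stoyanov precompactness theorem \cite{PS} with the minimality and total minimality criteria \cite{St,P1,DP} in their local form \cite[\S4.3]{DPS}.

\begin{fact}\label{crit}
The completion of a minimal group is compact. Let $G$ be a dense subgroup of a compact group $K$.
\begin{itemize}
\item[(a)] $G$ is minimal if and only if, for every prime $p$, it contains $K[p]$ and meets every copy of $\Z_p$ in $K$ non-trivially.
\item[(b)] $G$ is totally minimal if and only if it contains $t(K)$ and, for every prime $p$, a topological generator of every copy of $\Z_p$ in $K$.
\end{itemize}
\end{fact}

The conditions in (a) and (b) pass from $K$ to the closure of $G$. So they remain sufficient when $G$ is not dense.

\begin{fact}[{\cite{DPS,HR}}]\label{struct}
Let $K$ be a compact group and $C$ its connected component. Then $C$ is divisible and $K/C=\prod_pA_p$, where $A_p$ is a pro-$p$-group. If $K$ is torsion-free, then $K=C\times\prod_pA_p$, with $C\cong\K^\delta$ and $A_p\cong\Z_p^{\tau_p}$ for some cardinals $\delta$ and $\tau_p$.
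\end{fact}

Whenever a completion $K$ is under consideration, $C$ and $A_p$ have this meaning, and $f_p:K\to A_p$ is the canonical map. Thus $C=\bigcap_p\ker f_p$. As $\bigcap_np^nA_p=0$, the map $f_p$ vanishes on every $p$-divisible subgroup of $K$.

The next lemma is the standard counting argument behind Stoyanov's theorem.

\begin{lemma}\label{count}
Let $G$ be a minimal group with completion $K$.
\begin{itemize}
\item[(a)] If a closed subgroup $L$ of $K$ is topologically isomorphic to $\Z_p^\tau$ with $\tau\ge2$, then $r(G\cap L)=|G\cap L|=|L|$.
\item[(b)] If $G$ is torsion-free and $|G|\ge\cont$, then $K$ is torsion-free and $\max\{|C|,\cont\}$ is an exponential cardinal not exceeding $|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $L=\Z_p\times L'$, so that $|L'|=|L|\ge\cont$. The subgroups $\Z_p\cdot(1,v)$, $v\in L'$, have pairwise trivial intersections, and each of them meets $G$ non-trivially. Hence the torsion-free group $G\cap L$ has size $|L|$. Being uncountable, it has rank $|L|$.

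(b) By Fact \ref{crit}(a), $K$ is torsion-free. The group $C\cong\K^\delta$ contains $\Z_2^\delta$ and has the same size. Apply (a) if $\delta\ge2$.
\end{proof}

\begin{lemma}\label{card}
Let $\kappa>\cont$ be a non-exponential Stoyanov cardinal. There is a strictly increasing sequence of cardinals $\lambda_n=2^{\sigma_n}$, with $\sigma_n$ infinite, such that
\[
\sup_n\lambda_n\le\kappa<\prod_n\lambda_n.
\]
Every exponential cardinal $\lambda\le\kappa$ is smaller than some $\lambda_n$.
\end{lemma}

\begin{proof}
Take $(\sigma_n)$ as in the definition. Then $\kappa<2^{\sup\sigma_n}=\prod_n2^{\sigma_n}$, and some $\sigma_n$ is infinite because $\kappa>\cont$. If an exponential $\lambda\le\kappa$ were an upper bound of all the $2^{\sigma_n}$, we would get $\kappa<\lambda^\omega=\lambda$. In particular the $2^{\sigma_n}$ have no largest member, and we can pass to a strictly increasing subsequence with the same supremum and product.
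\end{proof}

\subsection{Proof of Theorems A and B}\label{AB}

Split $\Prm$ into infinite sets $P$, $Q'$ and $Q_{ij}$, where $i<j$ range over $\N$. Put $Q''=\bigcup_{i<j}Q_{ij}$ and $Q=Q'\cup Q''$. For $q\in Q_{ij}$ let $i(q)=i$.

Let $R^*$ be the group of all pairs $(x,t)\in\Q^{(\N)}\times\prod_{q\in Q''}\Z(q)$ such that
\[
x_{i(q)}\in\Z_{(q)}\ \text{ and }\ t_q=x_{i(q)}\bmod q\qquad\text{for all but finitely many }q\in Q''.
\]
This group is countable. Given a graph $\Gamma$ on $\N$ and $i<j$, define
\[
b_{ij}(x)=\begin{cases}x_i&\text{if $i$ and $j$ are adjacent},\\ x_i+x_j&\text{otherwise},\end{cases}
\]
and put
\[
R_\Gamma=\{(x,t)\in R^*: b_{ij}(x)\in\Z_{(q)}\text{ for all }i<j\text{ and all }q\in Q_{ij}\}.
\]
Only the primes dividing the denominators of $x$ matter here. So the membership of a given element of $R^*$ in $R_\Gamma$ depends on finitely many pairs of vertices, and $\Gamma\mapsto R_\Gamma$ is a Borel map. We have $t(R_\Gamma)=\bigoplus_{q\in Q''}\Z(q)$, and $R_\Gamma$ is $q$-divisible for $q\notin Q''$.

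For $k\in\N$, let $g_k=(x,t)\in R_\Gamma$, where $x$ is the $k$-th unit vector and $t_q=x_{i(q)}\bmod q$ for all $q\in Q''$. The elements $g_k$ are independent.

Next we define $W_\kappa$. For $q\in Q''$ let $B_q=\Z(q)$. For $q\in Q'$ let $B_q=\Z(q)$ if $\kappa\le\cont$, and $B_q=\Z(q)^\kappa$ otherwise. The quotient $\prod_{q\in Q'}B_q/\bigoplus_{q\in Q'}B_q$ is a vector space over $\Q$ of dimension at least $\kappa$. Let $W\le\prod_{q\in Q'}B_q$ be the preimage of a subspace of dimension $\kappa$. Put
\[
D=\bigoplus_{q\in Q}\Z(q^\infty),\qquad W_\kappa=D\oplus W,\qquad G=R_\Gamma\oplus W_\kappa.
\]
Then $r(G)=r(W_\kappa)=\kappa$ and $t(G)=D\oplus\bigoplus_{q\in Q}B_q$. The group $W_\omega$ is countable.

\begin{lemma}\label{yes}
If $\Gamma$ has an infinite clique, then $G$ admits a totally minimal topology.
\end{lemma}

\begin{proof}
Let $I$ be an infinite clique. For $q\in Q_{ij}$ define $\rho_q:R_\Gamma\to\Z(q)$ by
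\[
\rho_q(x,t)=\begin{cases}t_q-(b_{ij}(x)\bmod q)&\text{if }i\in I,\\ t_q&\text{if }i\notin I.\end{cases}
\]
Then $\rho_q(g_k)=0$ for all $k\in I$. This is clear if $i\notin I$. If $i\in I$, then either $j$ is adjacent to $i$ or $j\notin I$. In both cases $b_{ij}(x)=x_i$ when $x$ is the $k$-th unit vector with $k\in I$.

The maps $\rho_q$, the inclusion of $W$ and the zero map on $D$ define a homomorphism $\rho:G\to\prod_{q\in Q}B_q$ that is the identity on $\bigoplus_{q\in Q}B_q$. Its kernel lies in $R_\Gamma\oplus D$, so it is countable. The kernel contains the $g_k$ with $k\in I$, and its torsion subgroup is $D$.

Let $Y\le\Q$ consist of the rationals whose denominators are products of primes from $P$, and let $\Sigma$ be its compact dual. This is a divisible group of rank $\cont$. The group $\mathrm{Hom}(Y,\Z(p^\infty))$ is isomorphic to $\Q_p$ for $p\in P$, and to $\Z(p^\infty)$ for $p\in Q$. Hence $t(\Sigma)\cong D$. Moreover, $\Sigma$ contains a countably infinite family of copies of $\Z_p$ for each $p\in P$, and none for $p\in Q$. Each of these copies $N$ has $\cont$ topological generators. So we can recursively choose a generator $c_N$ of each $N$ in such a way that all the $c_N$ are independent.

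Enlarge $\{g_k:k\in I\}$ to a maximal independent set $Z$ of elements of infinite order in $\ker\rho$. There is a monomorphism $D\oplus\langle Z\rangle\to\Sigma$ that maps $D$ onto $t(\Sigma)$ and $\{g_k:k\in I\}$ onto the set of all $c_N$. Extend it to a homomorphism $h:G\to\Sigma$. Every non-zero subgroup of $\ker\rho$ meets $D\oplus\langle Z\rangle$ non-trivially, so $h$ is injective on $\ker\rho$. Therefore
\[
(h,\rho):G\longrightarrow K=\Sigma\times\prod_{q\in Q}B_q
\]
is injective.

Let $(c,b)\in t(K)$. Then $b\in\bigoplus_qB_q\le G$ and $c-h(b)=h(d)$ for some $d\in D$, so $(c,b)$ is the image of $b+d$. Now let $N\le K$ be a copy of $\Z_p$. If $p\in Q$, then $pN$ would be a copy of $\Z_p$ in $\Sigma$, which is impossible. So $p\in P$ and $N\le\Sigma\times\{0\}$. Its generator $(c_N,0)$ is the image of some $g_k$. Fact \ref{crit}(b) applies.
\end{proof}

\begin{lemma}\label{no}
Suppose that $G$ carries a totally minimal topology, or that $\kappa<\cont$ and $G$ carries a minimal topology. Then $\Gamma$ has an infinite clique.
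\end{lemma}

\begin{proof}
Let $K$ be the completion. Since $D$ is divisible, $D\le C$. So the dual $Y$ of $C$ is torsion-free of some rank $d\ge1$.

Let $p\in P$. Then $K[p]=G[p]=0$, so $Y$ is $p$-divisible. Thus $Y$ contains $\Z[1/p]^{(d)}$, and hence maps onto $\Z(p^\infty)^{(d)}$. This means that $C$ contains $\Z_p^d$. In particular, $G\cap C$ contains a non-zero element of a copy of $\Z_p$ for every $p\in P$. Such elements for distinct primes are independent, so
\begin{equation}\label{infrank}
r(G\cap C)\ge\omega.
\end{equation}

We claim that
\begin{equation}\label{socle}
C[q]=D[q]\quad\text{for all }q\in Q.
\end{equation}
If $G$ is totally minimal, then $t(C)$ is a divisible subgroup of $t(K)=t(G)$, so it lies in $D$. If $\kappa<\cont$, then $d=1$ by Lemma \ref{count}(a), so $|C[q]|=|Y/qY|\le q$. In both cases \eqref{socle} follows.

Consequently $f_q$ is injective on $B_q$. Indeed, an element of $B_q$ is killed by all $f_p$ with $p\ne q$. If it is also killed by $f_q$, it lies in $C[q]\cap B_q=0$.

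Let $g\in G\cap C$ have component $w=(w_q)$ in $W$, and let $q\in Q'$. The subgroup $R_\Gamma\oplus D\oplus\{v\in W:v_q=0\}$ is $q$-divisible and contains $g-w_q$. Hence $f_q(w_q)=f_q(g)=0$, and $w_q=0$. This shows that $G\cap C\le R_\Gamma\oplus D$.

The projection $R_\Gamma\oplus D\to\Q^{(\N)}$ has torsion kernel. By \eqref{infrank}, the image of $G\cap C$ spans an infinite-dimensional subspace $V$. The coordinate functionals separate the points of $V$. So there is an infinite set $I\subseteq\N$ such that the functionals $x\mapsto x_i$, $i\in I$, are linearly independent on $V$.

Suppose that two members $i<j$ of $I$ are not adjacent. By the choice of $I$, some $g\in G\cap C$ has a component $(x,t)\in R_\Gamma$ with $x_i=-x_j\ne0$. Then $b_{ij}(x)=0$. Since $Q_{ij}$ is infinite, $t_q\ne0$ for some $q\in Q_{ij}$. The subgroup
\[
R'=\{(y,s)\in R_\Gamma: b_{ij}(y)=0,\ s_q=0\}
\]
is $q$-divisible, because $q$ belongs to no other set $Q_{kl}$ and is invertible modulo every other prime. Regarding $t_q$ as an element of $B_q\le G$, we have $g-t_q\in R'\oplus D$. Hence $f_q(t_q)=f_q(g)=0$, contrary to the injectivity of $f_q$ on $B_q$. So $I$ is a clique.
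\end{proof}

\noindent{\bf Proof of Theorem B.} Lemma \ref{yes} gives (a) $\to$ (b), and (b) $\to$ (c) is obvious. Lemma \ref{no} gives (b) $\to$ (a) and, for $\kappa<\cont$, also (c) $\to$ (a). \hfill$\Box$

\medskip

For Theorem A we also need an upper bound on the complexity. If $X$ is a group of characters of $G$, we view each $g\in G$ as a character of $X$.

\begin{lemma}\label{upper}
A countable group $G$ admits a minimal topology if and only if there is a countable group $X$ of characters of $G$, separating the points, such that for every prime $p$:
\begin{itemize}
\item[(i)] $|G[p]|=|X/pX|<\omega$;
\item[(ii)] there is $g\in G$ such that $g(X)$ is $0$ or $\Z(p^\infty)$, and $\ker g$ has no quotient isomorphic to $\Z(p^\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
A minimal topology on $G$ is precompact. It is generated by any point-separating group $X$ of continuous characters, and $X$ can be taken countable. For any point-separating $X$, the completion $K$ of the topology generated by $X$ is the dual of $X$. The compact group $K[p]$ is the dual of $X/pX$, so (i) is equivalent to $K[p]\le G$.

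Suppose that $G$ is minimal. If $K$ has no copy of $\Z_p$, then $g=0$ satisfies (ii). Otherwise take $g\ne0$ in the intersection of $G$ with such a copy. Then $g(X)=\Z(p^\infty)$. An epimorphism $\ker g\to\Z(p^\infty)$ would extend to $X$ and, together with $g$, map $X$ onto $\Z(p^\infty)^2$. Then $K$ would contain $\Z_p^2$, contrary to Lemma \ref{count}(a).

Conversely, let $g$ be as in (ii), and let $N_g$ be the closure of $\langle g\rangle$. The dual of $K/N_g$ is $\ker g$, so $K/N_g$ has no copy of $\Z_p$. Hence every copy of $\Z_p$ in $K$ meets $N_g$ non-trivially. It then contains a non-zero multiple of $g$. Now apply Fact \ref{crit}(a).
\end{proof}

\noindent{\bf Proof of Theorem A.} A group $Y$ has no quotient isomorphic to $\Z(p^\infty)$ if and only if it has a finitely generated subgroup $Y_0$ such that $Y/Y_0$ is a torsion group with bounded $p$-component. Sufficiency is clear. Necessity holds because every group of infinite free rank, and every unbounded $p$-group, maps onto $\Z(p^\infty)$.

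With this reformulation, the conditions of Lemma \ref{upper} involve only quantifiers over countable sets, once an enumeration of $X$ is given. They define a Borel set of pairs consisting of a group on $\N$ and a point of $(\T^\N)^\N$. The projection of this set is analytic.

To a tree on $\N$ assign the graph on $\N^{<\N}$ in which two distinct nodes are adjacent when they lie in the tree and are comparable. This graph has an infinite clique exactly when the tree has an infinite branch. So Theorem B with $\kappa=\omega$ shows that both sets in Theorem A are analytic-hard. \hfill$\Box$

\subsection{Proof of Theorem C}\label{secC}

Identify $\Prm$ with $\N^{<\N}$. Given a tree $T$, write $p\prec q$ if $q\in T$ and $p$ is a proper initial segment of $q$. Let $e=(e_p)_{p\in\Prm}$ be a family of indeterminates. For each prime $q$ fix elements $c_{p,q}\in\Z_q$, $p\ne q$, that are algebraically independent over $\Q$. Define a ring homomorphism $\varphi_q:\Q[e]\to\Q_q[e]$ by
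\[
\varphi_q(e_p)=\begin{cases}0&\text{if }p=q,\\ e_p&\text{if }p\prec q,\\ c_{p,q}&\text{otherwise},\end{cases}
\]
and put
\[
R=R_T=\{a\in\Q[e]:\varphi_q(a)\in\Z_q[e]\text{ for all }q\in\Prm\}.
\]
This is a countable domain containing $\Z[e]$. The membership of a given polynomial in $R_T$ depends on finitely many nodes, so $T\mapsto R_T$ is Borel.

If $a\in R$ and $\varphi_q(a)\in q^n\Z_q[e]$, then $a/q^n\in R$. Approximating $c_{p,q}$ by integers, we get for all $n$:
\begin{equation}\label{approx}
e_p\in p^nR,\qquad\text{and}\qquad e_p\in\Z+q^nR\ \text{ whenever }q\ne p\text{ and }p\not\prec q.
\end{equation}
Let $\kappa>\cont$ be a non-exponential Stoyanov cardinal, and let $G=R^{(\kappa)}$.

\medskip
\noindent{\em Necessity.} Suppose that $G$ carries a minimal topology, with completion $K=C\times\prod_pA_p$. By Lemma \ref{count}(b), the cardinal $\lambda=\max\{|C|,\cont\}$ is exponential and $\lambda\le\kappa$. So $\lambda^\omega=\lambda<\kappa$. Since $|K|\ge\kappa$, the set
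\[
\Pi=\{p\in\Prm:|A_p|>\lambda\}
\]
is not empty.

Let $p\in\Pi$ and $H=G\cap A_p$. Then $|H|>\lambda$ by Lemma \ref{count}(a). Let $g\in H$. By \eqref{approx} we have $f_p(e_pg)=0$. If $q\ne p$ and $p\not\prec q$, then $f_q(g)=0$, and \eqref{approx} gives $f_q(e_pg)\in\bigcap_nq^nA_q=0$. Hence
\[
e_pH\subseteq C\times\prod_{q\succ p}A_q.
\]
Multiplication by $e_p$ is injective on $G$, so this product has more than $\lambda$ elements. Therefore some $q\succ p$ belongs to $\Pi$. Iterating, we obtain an infinite branch of $T$.

\medskip
\noindent{\em Sufficiency.} Let $p_0\prec p_1\prec\cdots$ be all the nodes of an infinite branch. Let $R_0$ be the subring of those elements of $R$ that involve none of the $e_{p_n}$. Then $\varphi_{p_n}$ embeds $R_0$ in $\Z_{p_n}$. Let $k_n\subseteq\Q_{p_n}$ be the field of fractions of the image; it is countable.

Take $\lambda_n=2^{\sigma_n}$ from Lemma \ref{card}. Choose $J\subseteq\prod_n\lambda_n$ of size $\kappa$, and sets $I_n$ of size $\lambda_n$. We take $J$, the sets $I_n$ and the finite products $\prod_{k\le n}\lambda_k$ to be pairwise disjoint. View $G$ as the free $R$-module with basis $\{x_s:s\in\Lambda\}$, where $\Lambda=J\cup\bigcup_nI_n$.

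Put $K_n=\Z_{p_n}^{\sigma_n}$. The space $\Q\otimes K_n$ has dimension $\lambda_n$ over $k_n$. Choose a $k_n$-basis $\{a_i:i\in I_n\}$ of it inside $K_n$. Lifting a basis of $K_n/p_nK_n$ gives $\lambda_n$ elements of $K_n$ that are independent over $\Z_{p_n}$. So we can also choose a $\Z_{p_n}$-independent family of elements $b^n_{m,s}\in K_n$, where $m$ ranges over the monomials in $e$, and $s$ ranges over $\bigcup_{k<n}I_k\cup\prod_{k\le n}\lambda_k$.

Define a $\Z_{p_n}$-linear map $\psi_n:\Z_{p_n}[e]^{(\Lambda)}\to K_n$ on the basis elements $mx_s$ by
\[
\psi_n(mx_s)=\begin{cases}
b^n_{m,\,s\restriction(n+1)}&\text{if }s\in J,\\
b^n_{m,s}&\text{if }s\in\bigcup_{k<n}I_k\text{ and }m\ne1,\\
a_s&\text{if }s\in I_n\text{ and }m=1,\\
0&\text{otherwise}.
\end{cases}
\]
Let $h_n:G\to K_n$ be the map that applies $\varphi_{p_n}$ to every coordinate and then applies $\psi_n$. Let $h=(h_n):G\to\prod_nK_n$.

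Put $H_n=R_0^{(I_n)}\le G$. Then $h_l(H_n)=0$ for $l\ne n$, and
\[
h_n\Big(\sum_i r_ix_i\Big)=\sum_i\varphi_{p_n}(r_i)a_i\qquad\text{on }H_n.
\]
So $h_n$ is injective on $H_n$. Every non-zero $v\in K_n$ is a $k_n$-linear combination of the $a_i$. Clearing denominators, we see that $h_n(H_n)$ meets $\Z_{p_n}v$ non-trivially. The group $\prod_nK_n$ is torsion-free, and each copy of any $\Z_p$ in it lies in a single factor. Thus $h(G)$ satisfies the condition of Fact \ref{crit}(a).

It remains to check that $h$ is injective. It is injective on $\bigoplus_nH_n$. Let $g=\sum_sr_sx_s$ lie outside this subgroup. Then $r_s\ne0$ for some $s\in J$, or $r_s\notin R_0$ for some $s\in\bigcup_kI_k$. Choose $n$ so large that:
\begin{itemize}
\item the support of $g$ is contained in $J\cup\bigcup_{k<n}I_k$;
\item the members of $J$ in this support have distinct restrictions to $n+1$;
\item no $r_s$ involves an indeterminate $e_{p_l}$ with $l\ge n$.
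\end{itemize}
On the polynomials $r_s$, the map $\varphi_{p_n}$ keeps the indeterminates that belong to the branch and replaces the others by algebraically independent scalars. So $\varphi_{p_n}(r_s)$ is non-zero if $r_s\ne0$, and it is non-constant if $r_s\notin R_0$. It follows that $h_n(g)$ is a non-trivial linear combination of the $b^n_{m,s}$. Hence $h(g)\ne0$. \hfill$\Box$

\subsection{Proof of Theorem D}\label{secD}

A key step in \cite[\S2.2]{DU} shows that a dense sequentially complete minimal subgroup of a pro-$p$-group $A$ contains $p^kA$ for some $k$. Here we study submodules of $\Z_p^\tau$ whose cokernel is only assumed to be torsion. It turns out that a stationary set can prevent a module from having such an embedding.

We use three standard facts on $\Z_p$-modules. A homomorphism from a $\Z_p$-module to $\Z_p^\tau$ is $\Z_p$-linear. A torsion-free module $M$ that is complete in its $p$-adic topology is determined up to isomorphism by $\dim M/pM$. A reduced torsion-free module of finite rank is free.

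Fix a prime $p$ and a cardinal $\theta=\lambda^+$, where $\lambda$ is exponential. Let $E$ be the Banach space over $\Q_p$ of all functions $x:\theta\to\Q_p$ such that $\{\xi:|x(\xi)|\ge\varepsilon\}$ is finite for every $\varepsilon>0$, with the supremum norm. Let $U$ be its closed unit ball and let $u_\xi$, $\xi<\theta$, be the unit vectors. Let $E_\alpha$ consist of the vectors with support contained in $\alpha$, and put $E_{<\delta}=\bigcup_{\alpha<\delta}E_\alpha$. Since $\lambda^\omega=\lambda$, we have $|E_\alpha|\le\lambda$ for $\alpha<\theta$. Also $E=E_{<\theta}$ and $|U|=\theta$.

Let $S\subseteq\theta$ be a set of ordinals of countable cofinality. Remove from $S$ all ordinals of the form $\alpha+\omega$, and call the result $S'$. Then $S'$ is stationary if and only if $S$ is. For each $\delta\in S'$ choose an algebraic complement $F_\delta$ of $E_{<\delta}$ in $E_\delta$. Let $L$ be the linear span of all the $u_\xi$ and all the $F_\delta$, and put
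\[
M(S)=L\cap U.
\]
This is a pure dense submodule of $U$.

Suppose that $x\in L$ has infinite support, and let $\delta\in S'$ be the largest ordinal for which $x$ has a non-zero summand from $F_\delta$. Then the support of $x$ is cofinal below $\delta$ and has only finitely many points $\ge\delta$. This gives the first two of the following properties, and the third holds by construction:
\begin{itemize}
\item[(L1)] $L\cap E_\gamma\subseteq E_{<\gamma}$ for every limit ordinal $\gamma\notin S'$;
\item[(L2)] $L+E_\alpha\ne E$ for every $\alpha<\theta$ (consider a vector with support $[\alpha,\alpha+\omega)$);
\item[(L3)] $E_\delta\subseteq L+E_{<\delta}$ for every $\delta\in S'$.
\end{itemize}

\begin{lemma}\label{local}
Let $Z_0=\Z_p^\sigma$, where $\theta\le2^\sigma$, and let $H=M(S)\oplus Z_0$.
\begin{itemize}
\item[(a)] If $S$ is not stationary, then $H$ embeds in $\Z_p^\sigma$ with torsion cokernel.
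\item[(b)] If $S$ is stationary and $f:H\to A=\Z_p^\tau$ is a homomorphism whose image meets every non-zero submodule non-trivially, then $|\ker f|\ge\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Delta$ consist of $0$ and a club of limit ordinals disjoint from $S$. Enumerate $U$ in order type $\theta$. We construct a linear operator $f:E\to E$ of norm at most $1$ by choosing the vectors $f(u_\xi)\in U$. We keep $f$ injective on $L\cap E_\gamma$ for all $\gamma\in\Delta$.

Suppose that $f$ is defined on $E_\gamma$, where $\gamma\in\Delta$, and let $\gamma'$ be the next member of $\Delta$. Let $a$ be the first element of $U\setminus f(L\cap E_\gamma)$. Choose $\beta<\theta$ with $f(E_\gamma)\cup\{a\}\subseteq E_\beta$. Put
\[
f(u_\gamma)=a,\qquad f(u_\xi)=u_{\beta+\xi}\quad(\gamma<\xi<\gamma').
\]
If $y\in L\cap E_{\gamma'}$ and $f(y)=0$, then the coordinates of $y$ in $(\gamma,\gamma')$ vanish. So $y=y_0+cu_\gamma$ with $y_0\in L\cap E_\gamma$. The choice of $a$ forces $c=0$, and then $y_0=0$. At limit points of $\Delta$, injectivity is preserved by (L1).

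The resulting $f$ is injective on $L$, and $f(L)\supseteq U$. So it embeds $M(S)$ in $U$ with torsion cokernel. Finally, $U\oplus Z_0\cong\Z_p^\sigma$, since both modules are complete and torsion-free, and both have dimension $2^\sigma$ modulo $p$.

(b) The map $f$ is linear, so $A/f(H)$ is torsion. Since $H$ is pure and dense in $U\oplus Z_0$, and $A$ is $p$-adically complete, $f$ extends to $U\oplus Z_0$. It then extends to a bounded linear operator from the Banach space $E\oplus(\Q\otimes Z_0)$ to $\Q\otimes A$. Let $Z$ be the kernel of this operator, and let $\pi$ be the projection onto $E$.

The subspace $Z$ is closed. The operator maps $L\oplus(\Q\otimes Z_0)$ onto $\Q\otimes A$. So for each $x\in E$ we can choose $z(x)\in Z$ with $\pi z(x)\in x+L$. By (L2) and the bound $|E_\alpha|\le\lambda$, there is a club of limit ordinals $\delta<\theta$ such that
\begin{equation}\label{club}
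\pi z(x)\in E_{<\delta}\ \text{ for all }x\in E_{<\delta},\qquad E_{<\delta}\not\subseteq L+E_\alpha\ \text{ for all }\alpha<\delta.
\end{equation}

Fix such a $\delta$ in $S'$. If $\alpha<\delta$ and $x\in E_{<\delta}\setminus(L+E_\alpha)$, then $\pi z(x)\in E_{<\delta}\setminus E_\alpha$. Hence there are ordinals $\alpha_0<\alpha_1<\cdots$ with supremum $\delta$ and vectors $z_k\in Z$ with $\pi z_k\in E_{\alpha_{k+1}}\setminus E_{\alpha_k}$. Pick $\xi_k\in[\alpha_k,\alpha_{k+1})$ with $(\pi z_k)(\xi_k)\ne0$. After multiplying the $z_k$ by suitable powers of $p$, we may assume that $\|z_k\|\to0$ and that $\|z_l\|<|(\pi z_k)(\xi_k)|$ for $l>k$. Then $z=\sum_kz_k$ lies in $Z$. By the ultrametric inequality, $(\pi z)(\xi_k)\ne0$ for all $k$. Thus $\pi z\in E_\delta\setminus E_{<\delta}$.

By (L3), $\pi z\in x+L$ for some $x\in E_{<\delta}$. Put $w=z-z(x)\in Z$. Then $\pi w\in L$, and $\pi w\in E_\delta\setminus E_{<\delta}$ by \eqref{club}. Some multiple $p^mw$ lies in $H\cap Z=\ker f$. Distinct ordinals $\delta$ give distinct elements of $\ker f$, and there are $\theta$ such ordinals because $S'$ is stationary.
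\end{proof}

Now let $\kappa>\cont$ be a non-exponential Stoyanov cardinal. Take $\lambda_n=2^{\sigma_n}$ from Lemma \ref{card}, and put $\theta_n=\lambda_n^+\le\lambda_{n+1}$. Fix pairwise distinct primes $p_n$, $q_n$ $(n\in\N)$. Let $W$ be a pure subgroup of $\prod_n\Z_{q_n}^{\sigma_n}$ that has size $\kappa$ and contains $\bigoplus_n\Z_{q_n}^{\sigma_n}$. If $\kappa=\sup_n\lambda_n$, we take the direct sum itself.

Let $\mathbf S=(S_n)$ be a sequence of sets $S_n\subseteq\theta_n$ of ordinals of countable cofinality. Form the modules $M(S_n)$ for the primes $p_n$ and the cardinals $\theta_n$, and put
\[
H_n=M(S_n)\oplus\Z_{p_n}^{\sigma_{n+1}},\qquad G_{\mathbf S}=W\oplus\bigoplus_nH_n.
\]
This is a torsion-free group of size $\kappa$.

\begin{proposition}\label{stat}
The group $G_{\mathbf S}$ admits a minimal topology if and only if $S_n$ is non-stationary for all but finitely many $n$.
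\end{proposition}

\begin{proof}
Suppose that $G=G_{\mathbf S}$ carries a minimal topology, with completion $K=C\times\prod_pA_p$. By Lemmas \ref{count}(b) and \ref{card}, we have $|C|<\theta_n$ for all large $n$. Fix such an $n$ and put $p=p_n$.

The groups $W$ and $H_k$ with $k\ne n$ are $p$-divisible. Hence $f_p(H_n)=f_p(G)\supseteq G\cap A_p$. By Fact \ref{crit}(a), this subgroup meets every non-zero submodule of $A_p$ non-trivially. The group $H_n$ is $q$-divisible for all $q\ne p$, so $H_n\cap\ker f_p\le C$. By Lemma \ref{local}(b), $S_n$ is not stationary.

Conversely, suppose that $S_n$ is non-stationary for all $n>m$. The torsion-free group $\bigoplus_{n\le m}H_n$ has rank $\lambda_{m+1}$, so it embeds in $\K^{\sigma_{m+1}}$ with torsion cokernel. Together with Lemma \ref{local}(a), this embeds $G_{\mathbf S}$ in the torsion-free compact group
\[
\K^{\sigma_{m+1}}\times\prod_{n>m}\Z_{p_n}^{\sigma_{n+1}}\times\prod_n\Z_{q_n}^{\sigma_n}.
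\]
Every copy of any $\Z_p$ in this group lies in the product of $\K^{\sigma_{m+1}}$ with at most one further factor. Each element of such a product has a positive integer multiple in $G_{\mathbf S}$. Fact \ref{crit}(a) applies.
\end{proof}

\noindent{\bf Proof of Theorem D.} (a) Let $S_n$ be the set of all ordinals of countable cofinality below $\theta_n$, and put
\[
G=G_{\mathbf S},\qquad G^*=W\oplus\bigoplus_n\Z_{p_n}^{\sigma_{n+1}}.
\]
By Proposition \ref{stat}, $G$ admits no minimal topology. By Fact \ref{crit}(a), $G^*$ is minimal as a subgroup of $\prod_n\Z_{q_n}^{\sigma_n}\times\prod_n\Z_{p_n}^{\sigma_{n+1}}$.

Clearly $G^*$ is a direct summand of $G$. With the notation of Lemma \ref{local}, $H$ is pure in $U\oplus Z_0\cong Z_0$. So $G$ embeds in $G^*$ as a pure subgroup.

The pure submodules of finite rank of $H_n$ and of $\Z_{p_n}^{\sigma_{n+1}}$ are free, and both modules have infinite rank. So the isomorphisms between such submodules form a back-and-forth system. Taking finite direct sums of these maps with the identity of $W$, we get a back-and-forth system between $G$ and $G^*$. Hence the two groups are $L_{\infty\omega}$-equivalent.

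\smallskip
(b) Work in the given model. Let $\kappa=\aleph_\omega$ and $\sigma_n=\aleph_n$, so that $\theta_n=\aleph_{n+2}$. We use the familiar device of adding a stationary set and then destroying it.

Let $\mathcal P_n$ consist of the functions $s:\alpha\to\{0,1\}$, $\alpha<\theta_n$, that take the value $1$ only at ordinals of countable cofinality. Let $\mathcal Q_n$ consist of the pairs $(s,c)$ such that $s\in\mathcal P_n$ has successor domain $\alpha+1$, $c\subseteq\alpha+1$ is closed, $\alpha\in c$, and $s$ vanishes on $c$. Both sets are ordered by end-extension. Let $\mathcal P$ and $\mathcal Q$ be their products over $n$, with full support.

The poset $\mathcal Q_n$ has size $\theta_n$. Every descending chain of length less than $\theta_n$ in it has a lower bound: take unions and, if needed, add the supremum to $c$. So $\mathcal Q$ adds no countable sequences of ordinals. By Easton's factorization argument \cite[Chapter 15]{J}, it preserves cardinals, cofinalities and GCH.

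Let $\mathfrak N$ be a $\mathcal Q$-generic extension. The first coordinates of the generic filter define sets $S_n\subseteq\theta_n$, and the second coordinates define clubs disjoint from them. Let $\mathfrak M$ be the intermediate extension generated by $\mathbf S=(S_n)$. It has the same cardinals, cofinalities and countable sequences of ordinals as $\mathfrak N$, and so it satisfies GCH.

Given $(s,c)\in\mathcal Q_n$, any extension of $s$ in $\mathcal P_n$ can be prolonged to the first coordinate of an extension of $(s,c)$, by adding one point to $c$. So the map $\mathcal Q\to\mathcal P$ is a projection, and $\mathfrak M$ is a $\mathcal P$-generic extension.

Each $S_n$ is stationary in $\mathfrak M$. Indeed, take a condition $t_0\in\mathcal P$ and a name for a club in $\theta_n$. Choose successive extensions $t_1,t_2,\dots$ such that $t_{k+1}$ forces some $\xi_k$ into the club and $\operatorname{dom}t_k(n)<\xi_k<\operatorname{dom}t_{k+1}(n)$. The union of the $t_k$ is a condition whose $n$-th coordinate has domain $\delta=\sup_k\xi_k$. Extending this coordinate by the value $1$ at $\delta$ forces $\delta$ into both $S_n$ and the club.

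Construct $G=G_{\mathbf S}$ in $\mathfrak M$. By Proposition \ref{stat}, it admits no minimal topology there. Since no countable sequences are added, the spaces $E$ and $E_\alpha$ are the same in $\mathfrak N$. So the modules $M(S_n)$ still fit their definition. Each module $\Z_p^{\sigma_n}$ of $\mathfrak M$ remains $p$-adically complete in $\mathfrak N$, and its dimension modulo $p$ is still $\aleph_{n+1}=2^{\sigma_n}$. It is therefore isomorphic to the module $\Z_p^{\sigma_n}$ of $\mathfrak N$. Thus Proposition \ref{stat} applies to $G$ in $\mathfrak N$ as well. There every $S_n$ is non-stationary, so $G$ admits a minimal topology. \hfill$\Box$

\section{Final comments and questions}\label{final}

The results above concern the form that an answer to Problem \ref{prob} can take. They do not exclude criteria that assert the existence of suitable subgroups or homomorphisms. Nor do they exclude descriptions by invariants within smaller classes of groups.

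The topologies constructed in Proposition \ref{stat} have minimal finite powers, because the last argument of its proof applies to every finite power. So Theorem D remains true for the class of groups that admit a topology all of whose finite powers are minimal. The argument does not extend to $G^\omega$, the power studied in \cite{DU}.

\begin{question}
Does Theorem D have an analogue for the groups $G$ that admit a group topology with $G^\omega$ minimal?
\end{question}

The groups in Theorem D contain copies of $\Z_p$, so they are far from free. By Stoyanov's theorem, the free group of size $\beth_\omega$ admits a minimal topology.

\begin{question}
Let $G$ be a group of size $\beth_\omega$ all of whose countable subgroups are free. Must $G$ admit a minimal topology?
\end{question}

Finally, pseudocompact topologies are governed by cardinal invariants \cite{DDS}, while minimal topologies are not. For free groups the conjunction of the two properties was analysed in \cite{DGS}.

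\begin{question}
Can the Abelian groups that admit a minimal pseudocompact group topology be described by cardinal invariants?
\end{question}

\end{document}
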